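\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\B}{\mathsf{B}}
\newcommand{\Bl}{\mathsf{B}^l}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\Sg}{\mathsf{S}^{\mathsf{g}}}
\newcommand{\Sw}{\mathsf{S}^{\mathsf{w}}}
\newcommand{\Sst}{\mathsf{S}^{\mathsf{s}}}
\newcommand{\leg}{\leq_{\mathsf{g}}}
\newcommand{\lew}{\leq_{\mathsf{w}}}
\newcommand{\les}{\leq_{\mathsf{s}}}
\newcommand{\eqnf}{=_{\mathsf{NF}}}
\newcommand{\seq}[1]{\langle #1 \rangle}

\begin{document}

\title[Sequences with gap condition: a short proof]{Maximal order types for sequences\\with gap condition: a short proof}
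\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite sequences of ordinals can be ordered by the weak, the strong, or Gordeev's symmetric gap condition. Uftring expressed the maximal order types of these orders, and of two related orders on binary trees, in terms of the Veblen hierarchy.

We give a short proof of this theorem for all five orders and all ordinals. In place of embedding ordinal notation systems, we use that the orders are built from shifted copies of themselves. This forces their order types to be fixed points of Veblen functions. The strong gap condition then reduces to a transfinite product.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{well partial order} is a partial order in which every infinite sequence $x_0, x_1, \dots$ has members $x_i \leq x_j$ with $i < j$. A map $f$ between partial orders is a \emph{quasi-embedding} if $f(x) \leq f(y)$ implies $x \leq y$. The size of a well partial order $X$ is measured by its \emph{maximal order type} $o(X)$, the supremum of the ordinals that quasi-embed into $X$.

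The basic example is Higman's order $X^*$ on finite sequences $s = \seq{s_0, \dots, s_{|s|-1}}$ over $X$ (cf.~\cite{Higman}). Here, $s \leq t$ means that there is a \emph{realizer}, i.e., a strictly increasing map $f: |s| \to |t|$ with $s_i \leq t_{f(i)}$ for all $i < |s|$. Friedman's gap condition also restricts the members of $t$ that $f$ skips. It was introduced for trees (cf.~\cite{SimpsonGap}). For sequences, it was studied by Sch\"utte and Simpson~\cite{SchuetteSimpson} with finitely many labels and by Gordeev~\cite{Gordeev} with ordinal labels.

\begin{definition}[Gap conditions]
For finite sequences $s$ and $t$ of ordinals, we write
\begin{enumerate}[label=\roman*)]
\item $s \leg t$ if some realizer $f$ has $\min(s_i, s_{i+1}) \leq t_j$ whenever $f(i) < j < f(i+1)$,
\item $s \lew t$ if some realizer $f$ has $s_{i+1} \leq t_j$ whenever $f(i) < j < f(i+1)$,
\item $s \les t$ if $s$ is empty or some $f$ as in ii) also has $s_0 \leq t_j$ for all $j < f(0)$.
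\end{enumerate}
These are the \emph{symmetric}, \emph{weak}, and \emph{strong} gap conditions. The resulting partial orders on the sequences with members below $\alpha$ are called $\Sg_\alpha$, $\Sw_\alpha$, and $\Sst_\alpha$.
\end{definition}

\begin{definition}[Binary trees with ascending labels]\label{def:trees}
A \emph{tree} is either the leaf $\circ$ or a term $\beta \star [t_0, t_1]$ with trees $t_0, t_1$ and an ordinal \emph{label} $\beta$. Trees are partially ordered by the least relation with
\begin{enumerate}[label=\roman*)]
\item $\circ \leq \circ$,
\item $s \leq \gamma \star [t_0, t_1]$ if $s \leq t_0$ or $s \leq t_1$,
\item $\beta \star [s_0, s_1] \leq \gamma \star [t_0, t_1]$ if $\beta \leq \gamma$, $s_0 \leq t_0$, and $s_1 \leq t_1$.
\end{enumerate}
A tree belongs to the class $\B$ if, in each of its subtrees $\beta \star [t_0, t_1]$, all labels of $t_0$ and $t_1$ are at least $\beta$. It belongs to $\Bl$ if, in addition, the labels of $t_0$ always exceed $\beta$. Allowing only labels below $\alpha$ gives the suborders $\B_\alpha$ and $\Bl_\alpha$, which are called $\B_{\alpha,1}$ and $\Bl_{\alpha,1}$ in~\cite{Uftring}.
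\end{definition}

Recall that $\varphi_0(\xi) = \omega^\xi$ and that $\varphi_\nu$, for $\nu > 0$, enumerates the common fixed points of all earlier Veblen functions. We write $\alpha \eqnf \omega^\gamma + \delta$ if $\alpha = \omega^\gamma + \delta$ and $\delta < \omega^{\gamma+1}$. In this case, we have $\delta < \alpha$. Our subject is the following result.

\begin{theorem}[{Uftring \cite[Theorem~1.7]{Uftring}}]\label{thm:main}
Every ordinal $\alpha$ satisfies
\[
o(\B_\alpha) = F(\alpha), \qquad o(\Sg_\alpha) = o(\Sw_\alpha) = o(\Bl_\alpha) = G(\alpha), \qquad o(\Sst_\alpha) = H(\alpha),
\]
where $F(0) = G(0) = H(0) = 1$ and, for $\alpha \eqnf \omega^\gamma + \delta$,
\begin{align*}
F(\alpha) &:=
\begin{cases}
\varphi_{1+\gamma}(0) & \text{if } \delta = 0 \text{ and } \gamma < \varphi_\gamma(0),\\
\varphi_{1+\gamma}(F(\delta)) & \text{otherwise,}
\end{cases}\\
G(\alpha) &:=
\begin{cases}
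\omega & \text{if } \alpha = 1,\\
\omega^{\omega^{G(n)}} & \text{if } \alpha = n+1 \text{ with } 0 < n < \omega,\\
\varphi_\gamma(0) & \text{if } \delta = 0 \text{ and } 0 < \gamma < \varphi_\gamma(0),\\
\varphi_\gamma(G(\delta)) & \text{otherwise,}
\end{cases}\\
H(\alpha) &:= G(\alpha)^{\omega^\gamma} \cdot H(\delta).
\end{align*}
\end{theorem}

Much of the proof in~\cite{Uftring} is spent on lower bounds. It constructs three quasi-embeddings by recursion on Veblen normal forms: one for sequences, one for trees, and one for ordinals with $\gamma = \varphi_\gamma(0)$. Each is verified by comparing normal forms case by case. Finite $\alpha$ requires the theory of an auxiliary variant of Higman's order, and the strong gap condition requires further codings by normal forms.

We need none of these constructions. Given a set $X$ of sequences or trees, let $C_\beta(X)$ consist of everything obtained by shifting elements of $X$ up by $\beta$ and joining them with labels below $\beta$. Then $C_{\beta+\delta} = C_\beta \circ C_\delta$. Hence, $Y = C_{\omega^\gamma}(X)$ satisfies
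\[
Y = C_{\omega^\eta}(Y) \qquad \text{for all } \eta < \gamma.
\]
By induction, this makes $o(Y)$ a fixed point of all earlier Veblen functions. The lower bounds for sequences and trees follow together, including the case $\gamma = \varphi_\gamma(0)$. For the strong gap condition, a single induction shows that $o(\Sst_\alpha)$ is a transfinite product of order types for the weak one. We use neither the equality of $\leg$ and $\lew$ nor the recursive description of $\les$ from~\cite{Uftring}. Besides ordinal arithmetic, we quote only the classical Theorem~\ref{thm:classical}, on which the original proof relies as well.

Several ideas come from earlier work. The passage from an additivity law to fixed points underlies the \emph{hyperations} of Fern\'andez-Duque and Joosten (cf.~\cite[Section~4]{FDJ}). Smirnov~\cite[Section~4]{Smirnov} uses the same inductive scheme as our Proposition~\ref{prop:lower} to bound the width of a different order on trees. Cutting sequences at small members and shifting the parts is familiar from Beklemishev's worms (cf.~\cite{Beklemishev}), and the marker in Lemma~\ref{lem:base_sequences} adapts a standard device for Higman's order. Our upper bounds for trees streamline those of Uftring: we combine the nesting of trees and the function $\psi$ from~\cite[Section~4]{Uftring} with the decomposition at the root from~\cite[Section~3]{Uftring}, which follows Freund~\cite{Freund}. Lemmas~\ref{lem:flatten}, \ref{lem:split}, and~\ref{lem:comb} also have counterparts in~\cite{Uftring}, as does the successor step of Proposition~\ref{prop:strong} for $\beta = 0$. We prove all of them here.

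We work in $\mathsf{ZFC}$. The separate results of~\cite{Uftring} on reverse mathematics are not treated.

\section{Basic properties of sequences and trees}

\subsection{Comparing order types}

For an element $x$ of a partial order $X$, let $L_X(x)$ be the suborder $\{y \in X \mid x \nleq y\}$. We write $X \oplus Y$ for the disjoint union and $X \otimes Y$ for the componentwise product. The natural sum and product of ordinals are denoted by $\#$ and $\odot$. For $\beta \leq \alpha$, the ordinal $-\beta + \alpha$ is the unique $\xi$ with $\beta + \xi = \alpha$.

\begin{theorem}[de Jongh and Parikh~\cite{dJP}, Schmidt~\cite{Schmidt}]\label{thm:classical}
If $X$ and $Y$ are well partial orders, then so are $X \oplus Y$, $X \otimes Y$, and $X^*$. Moreover:
\begin{enumerate}[label=\alph*)]
\item $o(X)$ quasi-embeds into $X$, and $o(X) = \sup\{o(L_X(x)) + 1 \mid x \in X\}$.
\item $o(X \oplus Y) = o(X) \mathbin{\#} o(Y)$ and $o(X \otimes Y) = o(X) \odot o(Y)$.
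\item If $o(X) = \varepsilon + n$ for an $\varepsilon$-number $\varepsilon$ and $n < \omega$, then $o(X^*) = \omega^{\omega^{o(X)+1}}$. For all other nonempty $X$, we have $o(X^*) = \omega^{\omega^{-1+o(X)}}$.
\end{enumerate}
\end{theorem}

We use a) and b) freely. An upper bound on $o(X)$ always includes the claim that $X$ is well. Since $X$ is well as soon as all $L_X(x)$ are, we can prove $o(X) \leq \lambda$ by showing $o(L_X(x)) < \lambda$ for each $x \in X$.

\begin{lemma}\label{lem:compare}
Let $Z$ be a well partial order.
\begin{enumerate}[label=\alph*)]
\item We have $o(X) \leq o(Z)$ if $X$ quasi-embeds into $Z$, and also if $X$ is a suborder of the range of a monotone map on $Z$.
\item Let $X$ and $Y$ be well partial orders and $f: X \times Y \to Z$. Suppose that $f(x,y) \leq f(x',y')$ implies $y \leq y'$, and that it implies $x \leq x'$ in case $y = y'$. Then $o(X) \cdot o(Y) \leq o(Z)$.
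\end{enumerate}
\end{lemma}

\begin{proof}
a) Quasi-embeddings reflect the property of being well, and they compose. Choosing preimages under a monotone map yields a quasi-embedding.

b) Take quasi-embeddings $g: o(X) \to X$ and $g': o(Y) \to Y$. Then the map $o(X) \cdot \eta + \xi \mapsto f(g(\xi), g'(\eta))$, for $\xi < o(X)$ and $\eta < o(Y)$, is a quasi-embedding.
\end{proof}

\subsection{Cutting sequences into pieces}

We write $*$ for concatenation. Let us say that $t$ \emph{covers} $s$ if $t = t^0 * \dots * t^{|s|-1}$ with nonempty \emph{pieces} $t^i$ such that all members of $t^i$ are at least $s_i$. Reading $f(i)$ as the last position of the $i$-th piece, we see
\begin{align*}
s \lew t &\iff \text{some interval of $t$ covers $s$},\\
s \les t &\iff \text{some initial segment of $t$ covers $s$}.
\end{align*}
For nonempty $s$, extending the first piece to the left shows:
\begin{equation}\label{eq:weak_strong}
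\text{If $s \lew t$ and all members of $t$ are at least $s_0$, then $s \les t$.}
\end{equation}

\begin{lemma}\label{lem:flatten}
If $\Bl_\alpha$ is well, then $o(\Sg_\alpha) \leq o(\Sw_\alpha) \leq o(\Bl_\alpha)$.
\end{lemma}

\begin{proof}
The identity is a quasi-embedding $\Sg_\alpha \to \Sw_\alpha$. Define $g: \Bl_\alpha \to \Sw_\alpha$ by $g(\circ) := \seq{}$ and $g(\beta \star [t_0,t_1]) := g(t_0) * \seq{\beta} * g(t_1)$. This map is onto, as one sees by recursively splitting a sequence at the first occurrence of its minimum.

It remains to show that $g$ is monotone, which we do by induction along Definition~\ref{def:trees}. Clauses i) and ii) are immediate. In clause iii), an interval of $g(t_0)$ covers $g(s_0)$, and an interval of $g(t_1)$ covers $g(s_1)$. The stretch of $g(t_0) * \seq{\gamma} * g(t_1)$ between these two (possibly empty) intervals is nonempty, and its members are at least $\gamma \geq \beta$. It serves as the piece for $\beta$.
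\end{proof}

\begin{lemma}\label{lem:split}
Suppose that all members of $u$ and $v$ are at least $\beta$, and that each of $p$ and $q$ is empty or begins with a member below $\beta$.
\begin{enumerate}[label=\alph*)]
\item If $u \les v$ and $p \les q$, then $u * p \les v * q$.
\item If $u * p \les v * q$, then $u \les v$. If also $u = v$, then $p \les q$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) This is clear for empty $p$. Otherwise, we have $p_0 < \beta$, so the unused end of $v$ can be added to the first piece in $q$.

b) The pieces for $u$ form an initial segment of $v * q$ without members below $\beta$. Hence, they lie in $v$. If $u = v$, then there are $|v|$ of them, so they fill $v$, and the remaining pieces form an initial segment of $q$.
\end{proof}

\subsection{Building sequences and trees from blocks}

Let $\Sg$ be the class of all finite sequences of ordinals, ordered by $\leg$. From now on, $\UU$ is one of $\B$, $\Bl$, and $\Sg$. In order to treat these alike, we call the members of a sequence its labels, and for sequences we put $\circ := \seq{}$ and $\eta \star [s,t] := s * \seq{\eta} * t$. Note that $s \leq t$ is impossible if $s$ has more labels than $t$, counted with multiplicity.

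Let $\beta + t$ arise from $t$ by changing each label $\xi$ to $\beta + \xi$. The map $t \mapsto \beta + t$ is an isomorphism from $\UU$ onto the class of its elements without labels below $\beta$.

\begin{definition}[Blocks]
If $t \in \UU$ has no label below $\beta$, then $t$ is its own only \emph{$\beta$-block}. Otherwise, we have $t = \eta \star [t_0,t_1]$ with $\eta < \beta$, and the $\beta$-blocks of $t$ are those of $t_0$ and $t_1$. For a set $X \subseteq \UU$, we define the suborder
\[
C_\beta(X) := \{t \in \UU \mid \text{every $\beta$-block of $t$ lies in $\beta + X$}\}.
\]
\end{definition}

Thus, the $\beta$-blocks of a sequence with $k$ members below $\beta$ are the $k+1$ intervals into which these members divide it. For example, $\seq{2,0,1,3,0}$ has the $1$-blocks $\seq{2}$, $\seq{1,3}$, and $\seq{}$. We have $C_0(X) = X$, $C_\beta(\emptyset) = \emptyset$, and $C_\beta(\{\circ\}) = \UU_\beta$.

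\begin{lemma}\label{lem:blocks}
Every set $X \subseteq \UU$ satisfies the following:
\begin{enumerate}[label=\alph*)]
\item $C_{\beta+\delta}(X) = C_\beta(C_\delta(X))$. In particular, $\UU_{\beta+\delta} = C_\beta(\UU_\delta)$.
\item $L_{C_\beta(X)}(\beta + x) = C_\beta(L_X(x))$ for all $x \in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The $(\beta+\delta)$-blocks of $t$ are the $(\beta+\delta)$-blocks of its $\beta$-blocks. Those of a $\beta$-block $\beta + u$ are the elements $\beta + v$, where $v$ is a $\delta$-block of $u$.

b) It suffices to see that $\beta + x \leq t$ holds if and only if $\beta + x \leq u$ holds for some $\beta$-block $u$ of $t$. One direction follows from $u \leq t$. The other is trivial for $x = \circ$, so let $x \neq \circ$. For trees, only clause ii) of Definition~\ref{def:trees} can yield $\beta + x \leq \eta \star [t_0,t_1]$ with $\eta < \beta$, and we conclude by induction on $t$. For sequences, all members of $t$ from the first to the last position hit by the realizer are at least $\beta$, by the gap condition. Hence, they lie in a single block.
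\end{proof}

\section{Maximal order types}

We first remove the case distinctions from Theorem~\ref{thm:main}. For $\nu > 0$, let
\[
V_\nu := \{\lambda \mid \lambda \text{ is a value of } \varphi_\nu \text{ and } \lambda > \nu\},
\]
and let $\chi_\nu$ be the increasing enumeration of $\{0\} \cup V_\nu$. Since $\nu \leq \varphi_\nu(0)$, we have $\chi_\nu(1) = \varphi_\nu(0)$ if $\nu < \varphi_\nu(0)$, and $\chi_\nu(1) = \varphi_\nu(1)$ otherwise. Moreover, $\chi_\nu(\xi) \leq \varphi_\nu(\xi)$ holds for all $\xi$, with equality for infinite $\xi$. The ordinals $F(\delta)$ and $G(\delta)$ are infinite for $\delta > 0$, and $\gamma < \varphi_\gamma(0)$ is equivalent to $1 + \gamma < \varphi_{1+\gamma}(0)$. For $\alpha \eqnf \omega^\gamma + \delta$ and $n < \omega$, we therefore get
\begin{equation}\label{eq:recursion}
\begin{gathered}
F(\alpha) = \chi_{1+\gamma}(F(\delta)), \qquad G(\alpha) = \chi_\gamma(G(\delta)) \ \text{ if } \gamma > 0,\\
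G(n+1) = \omega^{\omega^{-1+G(n)}}.
\end{gathered}
\end{equation}
As $\varphi_{\nu+1}(0)$ is closed under all $\varphi_{\nu'}$ with $\nu' \leq \nu$, induction on $\delta$ yields
\begin{equation}\label{eq:below}
F(\delta) < \varphi_{1+\gamma+1}(0) \quad\text{and}\quad G(\delta) < \varphi_{\gamma+1}(0) \qquad \text{for } \delta < \omega^{\gamma+1}.
\end{equation}
To handle $F$ and $G$ together, we put $\hat\gamma := 1 + \gamma$ if $\UU = \B$, and $\hat\gamma := \gamma$ otherwise.

\subsection{Upper bounds}

By Lemma~\ref{lem:flatten}, it is enough to consider trees here.

\begin{lemma}\label{lem:comb}
For $\UU = \Bl$ and any well partial order $X \subseteq \UU$, we have $o(C_1(X)) \leq o(X^*)$.
\end{lemma}

\begin{proof}
On nonempty sequences over $X$, define $g(\seq{x}) := 1 + x$ and $g(\seq{x} * w) := 0 \star [1+x, g(w)]$ for nonempty $w$. This map is onto $C_1(X)$, because a node with label $0$ has only positive labels in its left subtree. We show that $v \leq w$ implies $g(v) \leq g(w)$, by induction on $|w|$. If $|v| = 1$, then $g(v) \leq 1 + w_j \leq g(w)$ for some $j$. Otherwise, $v$ lies below the tail of $w$, or the head and tail of $v$ lie below those of $w$. Now clause ii) or iii) of Definition~\ref{def:trees} applies.
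\end{proof}

For the induction, we need a version of $\chi_\nu$ without positive fixed points. Put $\psi_\nu(\xi) := \chi_\nu(\xi)$ for $\xi < \varphi_{\nu+1}(0)$, and $\psi_\nu(\xi) := \chi_\nu(\xi+1)$ otherwise. This function is strictly increasing. As $\varphi_{\nu+1}(0)$ is the least fixed point of $\varphi_\nu$, all $\xi > 0$ satisfy
\[
\psi_\nu(\xi) \in V_\nu \qquad\text{and}\qquad \xi < \psi_\nu(\xi) \leq \varphi_\nu(\xi+1).
\]

\begin{proposition}\label{prop:upper}
Let $\UU$ be $\B$ or $\Bl$, and let $\hat\gamma > 0$. Any well partial order $X \subseteq \UU$ satisfies $o(C_{\omega^\gamma}(X)) \leq \psi_{\hat\gamma}(o(X))$.
\end{proposition}

\begin{proof}
We use induction on $\gamma$ with a side induction on $o(X)$. We may assume that $X$ is nonempty. Put $Y := C_{\omega^\gamma}(X)$ and $\lambda := \psi_{\hat\gamma}(o(X))$, and call an order \emph{small} if it is well with maximal order type below $\lambda$. Since $\lambda$ is an $\varepsilon$-number above $o(X)$ and $\gamma$, the orders $X$ and $\omega^\gamma$ are small. By Theorem~\ref{thm:classical}, small orders are closed under $\oplus$, $\otimes$, and $Z \mapsto Z^*$. Furthermore:
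\begin{equation}\label{eq:small}
\text{If $Z \subseteq \UU$ is small and $\beta < \omega^\gamma$, then $C_\beta(Z)$ is small.}
\end{equation}
Indeed, $\beta$ is a finite sum of powers $\omega^\eta$ with $\eta < \gamma$, so Lemma~\ref{lem:blocks}~a) allows us to assume $\beta = \omega^\eta$. If $\hat\eta = 0$, then Lemma~\ref{lem:comb} applies. Otherwise, the main induction hypothesis gives $o(C_\beta(Z)) \leq \varphi_{\hat\eta}(o(Z)+1) < \varphi_{\hat\eta}(\lambda) = \lambda$.

It suffices to show that $L_Y(t)$ is small for every $t \in Y$, which we do by induction on the tree $t$. If $t = \omega^\gamma + x$ with $x \in X$, then $L_Y(t) = C_{\omega^\gamma}(L_X(x))$ by Lemma~\ref{lem:blocks}~b), and this order is small by the side induction hypothesis.

Otherwise, we have $t = \beta \star [t_0,t_1]$ with $\beta < \omega^\gamma$ and $t_0, t_1 \in Y$. Write the set of trees in $L_Y(t)$ without labels below $\beta$ as $\beta + Z$. Each $\beta$-block of a tree in $L_Y(t)$ lies in $L_Y(t)$ again, so $L_Y(t) \subseteq C_\beta(Z)$. By~\eqref{eq:small}, it remains to show that $\beta + Z$ is small. The induction hypothesis for $t_0$ and $t_1$ shows that
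\[
A := (\omega^\gamma \otimes L_Y(t_0)) \oplus (\omega^\gamma \otimes L_Y(t_1))
\]
is small. Let a pair $(\eta, r)$ in the first summand act on arbitrary trees by $s \mapsto \eta \star [r,s]$, and a pair in the second summand by $s \mapsto \eta \star [s,r]$. For $a \leq a'$ in $A$ and $s \leq s'$, we have $s \leq a(s) \leq a'(s')$. Therefore,
\[
(\seq{a_1, \dots, a_n}, x) \mapsto a_1(\cdots a_n(\omega^\gamma + x) \cdots)
\]
is a monotone map on the small order $A^* \otimes X$. We check by induction that each $s \in \beta + Z$ lies in its range. This is clear for $s \in \omega^\gamma + X$. Otherwise, we have $s = \eta \star [s_0,s_1]$ with $\beta \leq \eta < \omega^\gamma$ and $s_0, s_1 \in \beta + Z$. Since $t \nleq s$, there is an $i < 2$ with $s_i \in L_Y(t_i)$. Hence, $s = a(s_{1-i})$ for some $a \in A$. By Lemma~\ref{lem:compare}~a), the order $\beta + Z$ is small.
\end{proof}

\begin{corollary}\label{cor:upper}
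We have $o(\B_\alpha) \leq F(\alpha)$ and $o(\Sg_\alpha) \leq o(\Sw_\alpha) \leq o(\Bl_\alpha) \leq G(\alpha)$.
\end{corollary}

\begin{proof}
We bound the trees by induction on $\alpha$ and then apply Lemma~\ref{lem:flatten}. The order $\UU_0$ has one element. For $\alpha \eqnf \omega^\gamma + \delta$, we have $\UU_\alpha = C_{\omega^\gamma}(\UU_\delta)$. The induction hypothesis and~\eqref{eq:below} give $o(\UU_\delta) < \varphi_{\hat\gamma+1}(0)$. If $\hat\gamma > 0$, then Proposition~\ref{prop:upper} thus yields $o(\UU_\alpha) \leq \chi_{\hat\gamma}(o(\UU_\delta))$. If $\hat\gamma = 0$, then $o(\UU_\delta) < \varepsilon_0$, so Lemma~\ref{lem:comb} and Theorem~\ref{thm:classical}~c) yield $o(\UU_\alpha) \leq \omega^{\omega^{-1+o(\UU_\delta)}}$. In both cases, we conclude by~\eqref{eq:recursion}.
\end{proof}

\subsection{Lower bounds}

Every set $X \subseteq \UU$ is contained in some $\UU_\alpha$, so we now know that it is a well partial order. The fixed point argument needs one starting lemma for sequences and one for trees.

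\begin{lemma}\label{lem:base_sequences}
For $\UU = \Sg$ and any nonempty set $X \subseteq \UU$, we have $o(C_1(X)) \geq \omega^{\omega^{-1+o(X)}}$.
\end{lemma}

\begin{proof}
We use induction on $o(X)$. The set $Y := C_1(X)$ is infinite, which settles the case $o(X) = 1$. For $o(X) > 1$, consider any $x \in X$ with $\xi := o(L_X(x)) > 0$. Then $x$ is not the empty sequence. Put $Z := L_Y(1+x) = C_1(L_X(x))$ and define $f: Z \times Y \to Y$ by
\[
f(z,y) := z * \seq{0} * (1+x) * \seq{0} * y.
\]
Call the displayed copy of $1+x$ the \emph{marker}. A realizer of $f(z,y) \leg f(z',y')$ sends the marker into a single $1$-block. This is not a block of $z'$, because $z' \in L_Y(1+x)$. So the image of the marker begins no earlier than the marker of $f(z',y')$. As the realizer is strictly increasing, it sends $y$ into $y'$, whence $y \leg y'$. If $y = y'$, then counting positions from the right shows that it sends $z$ into $z'$, whence $z \leg z'$.

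Lemma~\ref{lem:compare}~b) gives $o(Z) \cdot o(Y) \leq o(Y)$, and hence $o(Z)^n \leq o(Y)$ for all $n < \omega$. With the induction hypothesis, we get
\[
o(Y) \geq o(Z)^\omega \geq \bigl(\omega^{\omega^{-1+\xi}}\bigr)^\omega = \omega^{\omega^{-1+(\xi+1)}}.
\]
The claim follows since $o(X)$ is the supremum of these ordinals $\xi + 1$.
\end{proof}

\begin{lemma}\label{lem:base_trees}
If a nonempty set $Y \subseteq \B$ is closed under $(s,t) \mapsto 0 \star [s,t]$, then $o(Y)$ is an $\varepsilon$-number.
\end{lemma}

\begin{proof}
For $t \in Y$, define $f: L_Y(t)^* \to Y$ by $f(\seq{}) := t$ and $f(\seq{z} * w) := 0 \star [z, f(w)]$. We show that $f(v) \leq f(w)$ implies $v \leq w$, by induction on $|w|$. We may assume $v = \seq{y} * v'$. Then $f(v)$ has more labels than $t$, so $w$ has the form $\seq{z} * w'$. From $t \leq f(v)$ and $t \nleq z$, we get $f(v) \nleq z$. Thus, we have $f(v) \leq f(w')$, or else $y \leq z$ and $f(v') \leq f(w')$. In both cases, the induction hypothesis yields $v \leq w$.

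By Theorem~\ref{thm:classical}~c), any well partial order $Z$ with $o(Z) \geq 2$ satisfies $o(Z^*) \geq \omega^{o(Z)+1}$. Hence, $o(Y) \geq \omega^{o(L_Y(t))+1}$ whenever $o(L_Y(t)) \geq 2$. Such $t$ exist because $Y$ is infinite. Taking the supremum gives $o(Y) \geq \omega^{o(Y)}$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\UU$ be $\B$ or $\Sg$, and let $\hat\gamma > 0$. Any set $X \subseteq \UU$ satisfies $o(C_{\omega^\gamma}(X)) \geq \chi_{\hat\gamma}(o(X))$.
\end{proposition}

\begin{proof}
We use induction on $\gamma$ with a side induction on $o(X)$, and we may assume that $X$ is nonempty. Put $Y := C_{\omega^\gamma}(X)$ and $\lambda := o(Y)$. The main step is to show $\lambda \in V_{\hat\gamma}$.

The set $Y$ is closed under $(s,t) \mapsto 0 \star [s,t]$. So it has elements with arbitrarily many labels, and $\lambda$ is infinite. For fixed $y \in \omega^\gamma + X$, the elements $\eta \star [y,y]$ with $\eta < \omega^\gamma$ form a chain of type $\omega^\gamma$. This chain lies in $L_Y(t)$ if $t \in Y$ has sufficiently many labels. Hence, $\lambda > \omega^\gamma \geq \hat\gamma$.

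For every $\eta < \gamma$, we have $\omega^\eta + \omega^\gamma = \omega^\gamma$, so Lemma~\ref{lem:blocks}~a) gives
\begin{equation}\label{eq:self}
Y = C_{\omega^\eta}(Y).
\end{equation}
We deduce $\varphi_\nu(\lambda) = \lambda$ for all $\nu < \hat\gamma$. A positive $\nu$ equals $\hat\eta$ for some $\eta < \gamma$. Then~\eqref{eq:self} and the main induction hypothesis yield $\lambda \geq \chi_\nu(\lambda) = \varphi_\nu(\lambda)$. For $\nu = 0$ and $\UU = \B$, we use Lemma~\ref{lem:base_trees}. For $\nu = 0$ and $\UU = \Sg$, we have $\gamma > 0$ and hence $Y = C_1(Y)$, so Lemma~\ref{lem:base_sequences} yields $\lambda \geq \omega^{\omega^\lambda} \geq \varphi_0(\lambda)$.

Thus, $\lambda \in V_{\hat\gamma}$, say $\lambda = \chi_{\hat\gamma}(\zeta)$. For each $x \in X$, Lemma~\ref{lem:blocks}~b) and the side induction hypothesis give
\[
\chi_{\hat\gamma}(\zeta) > o(L_Y(\omega^\gamma + x)) = o(C_{\omega^\gamma}(L_X(x))) \geq \chi_{\hat\gamma}(o(L_X(x))).
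\]
So $\zeta$ exceeds every $o(L_X(x))$, which means $\zeta \geq o(X)$.
\end{proof}

\begin{corollary}\label{cor:FG}
We have $o(\B_\alpha) = F(\alpha)$ and $o(\Sg_\alpha) = o(\Sw_\alpha) = o(\Bl_\alpha) = G(\alpha)$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:upper}, we only need $o(\B_\alpha) \geq F(\alpha)$ and $o(\Sg_\alpha) \geq G(\alpha)$. Both follow by induction on $\alpha$, where $\alpha = 0$ is trivial. For $\alpha \eqnf \omega^\gamma + \delta$, we have $\UU_\alpha = C_{\omega^\gamma}(\UU_\delta)$. Apply Proposition~\ref{prop:lower} if $\hat\gamma > 0$ and Lemma~\ref{lem:base_sequences} if $\hat\gamma = 0$, and compare with~\eqref{eq:recursion}.
\end{proof}

\subsection{The strong gap condition}

Fix $\alpha$. For $\beta < \alpha$, let $W_\beta \subseteq \Sw_\alpha$ consist of the sequences without members below $\beta$. It is isomorphic to $\Sw_{-\beta+\alpha}$, so
\[
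\kappa_\beta := o(W_\beta) = G(-\beta+\alpha).
\]
For $\mu \leq \alpha$, let $h(\mu) := \prod_{\beta<\mu} \kappa_\beta$ be the ordinal product. That is, $h(0) = 1$, $h(\beta+1) = h(\beta) \cdot \kappa_\beta$, and $h$ is continuous at limits. The function $h$ is strictly increasing, and we claim
\begin{equation}\label{eq:natural}
h(\beta) \odot \kappa_\beta = h(\beta+1) \qquad \text{for } \beta < \alpha.
\end{equation}
By definition of $G$, we can write $\kappa_\eta = \omega^{\omega^{\xi_\eta}}$. The $\xi_\eta$ weakly decrease because the sets $W_\eta$ do. Thus, $h(\beta) = \omega^\sigma$, where $\sigma = \sum_{\eta<\beta} \omega^{\xi_\eta}$ has the form $\omega^{\xi_\beta} \cdot \tau$. It follows that $\sigma \mathbin{\#} \omega^{\xi_\beta} = \sigma + \omega^{\xi_\beta}$, which proves~\eqref{eq:natural}.

\begin{proposition}\label{prop:strong}
For $\mu \leq \alpha$, let $P_\mu \subseteq \Sst_\alpha$ consist of the sequences that are empty or begin with a member below $\mu$. Then $o(P_\mu) = h(\mu)$.
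\end{proposition}

\begin{proof}
We use induction on $\mu$, where $\mu = 0$ is trivial. For $\beta < \alpha$, each sequence in $\Sst_\alpha$ can be written as $u * p$ with $u \in W_\beta$ and $p \in P_\beta$: cut it in front of its first member below $\beta$, if there is one.

Let $\mu = \beta + 1$. Write $Q$ for the set of sequences in $W_\beta$ that are empty or begin with $\beta$. By~\eqref{eq:weak_strong}, the relations $\lew$ and $\les$ agree on $Q$. The map $u \mapsto \seq{\beta} * u$ is a quasi-embedding $W_\beta \to Q$, as one sees by dropping the first piece. Hence, $o(Q) = \kappa_\beta$. Now, $(p,u) \mapsto u * p$ maps $P_\beta \times Q$ onto $P_{\beta+1}$. Lemmas~\ref{lem:split} and~\ref{lem:compare} yield
\[
h(\beta) \cdot \kappa_\beta \leq o(P_{\beta+1}) \leq h(\beta) \odot \kappa_\beta,
\]
and both bounds equal $h(\beta+1)$ by~\eqref{eq:natural}.

Let $\mu$ be a limit. As $P_\mu$ contains all earlier $P_\beta$, it suffices to show $o(L_{P_\mu}(t)) < h(\mu)$ for each $t \in P_\mu$. We may assume that $t$ is nonempty. Put $\beta := t_0 < \mu$, and order
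\[
N := \{u \in W_\beta \mid t \nleq_{\mathsf{w}} u\}
\]
by $\les$. If $u * p \in L_{P_\mu}(t)$ with $u \in W_\beta$ and $p \in P_\beta$, then $u \in N$, since otherwise \eqref{eq:weak_strong} would give $t \les u \les u * p$. By Lemma~\ref{lem:split}~a), the order $L_{P_\mu}(t)$ thus lies in the range of a monotone map on $P_\beta \otimes N$. Once we have a quasi-embedding $N \to W_\beta$, we can conclude
\[
o(L_{P_\mu}(t)) \leq h(\beta) \odot \kappa_\beta = h(\beta+1) < h(\mu).
\]

For $u \in N$, let $m_u$ be the constant sequence of length $|t|$ whose value is the largest member of $t * u$. We claim that $u \mapsto m_u * u$ is the required quasi-embedding. Let $u, v \in N$, where we may assume that $u$ is nonempty, and suppose that an interval of $m_v * v$ covers $m_u * u$. Its first $|t|$ pieces cover $m_u$ and hence $t$. Since $v \in N$, they cannot all lie in $v$, so the interval begins in $m_v$. The remaining pieces cover $u$, and they lie in $v$ because $|m_v| = |t|$. Any member of $v$ in front of them belongs to one of the first $|t|$ pieces, so it is at least $u_0$. Therefore, $u \les v$.
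\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:FG} contains the claims about $F$ and $G$. Since $P_\alpha = \Sst_\alpha$, Proposition~\ref{prop:strong} gives
\[
o(\Sst_\alpha) = \prod_{\beta<\alpha} G(-\beta+\alpha)
\]
for every $\alpha$. This product is $1$ for $\alpha = 0$. For $\alpha \eqnf \omega^\gamma + \delta$, all factors with index below $\omega^\gamma$ equal $G(\alpha)$, and the factor with index $\omega^\gamma + \beta$ equals $G(-\beta+\delta)$. Hence, $o(\Sst_\alpha) = G(\alpha)^{\omega^\gamma} \cdot o(\Sst_\delta)$, which is the recursion that defines $H$.
\end{proof}

\end{document}
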